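\documentclass[reprint,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Lie}{\mathcal{L}_\beta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} {\itshape #2}\medskip}

\begin{document}
\title{Back to RG: from metric flow to parameter flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A renormalization group (RG) flow of parameters always induces a flow of the Fisher Information Metric. The reverse inference is not automatic, because many different theories share the same metric. Here, we prove that it holds under broad conditions: a parameter flow that reproduces the metric flow must also reproduce the coarse-grained predictions. We show this for continuous predictions with adjustable offsets under Gaussian washout, and for discrete predictions under Markov coarse-graining, provided the rates of forgetting are nonresonant. Explicit examples show that this proviso cannot simply be dropped. For discrete predictions and arbitrary rates, we bound the thickness of the augmented model manifold by the mismatch between the two metric flows, outside an algebraic set of exceptions. Finally, for almost every Markov coarse-graining, the metric flow determines the theory itself.
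\end{abstract}

\maketitle

A complicated system often becomes simple when we look at it less closely. The renormalization group (RG) explains this for theories that keep their form under coarse-graining: discarding detail is then the same as moving the parameters~\cite{wilson}. Most theories outside physics come with no such guarantee, and we would like a way to tell when they have this property.

Information geometry offers a candidate. The Fisher Information Metric measures how well nearby models can be distinguished, and it shrinks as data are discarded~\cite{machta,beny,quinn}. The RG can be viewed as Lie transport in parameter space~\cite{dolan}, and Raju, Machta and Sethna used this view to compute how the metric changes~\cite{raju}. Strandkvist, Chvykov and Tikhonov then observed that any smooth choice of question gives a metric flow, whether or not an RG exists~\cite{sct}. They showed that if an RG exists, this flow is the Lie derivative along the beta function. They also suggested that a small thickness of their augmented manifold might define approximately renormalizable systems. Later work has related exact RG equations to optimal transport~\cite{cotler} and to Ricci flow~\cite{bok}.

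These results lead from the RG to the geometry. To our knowledge, no converse has been established, and there are reasons to doubt one. A single Fisher metric says little about the distributions behind it~\cite{erdmenger}. Even the entire curve of entropy against Gaussian noise can fail to identify a distribution. The conjecture that it does, up to translation and reflection~\cite{guo}, holds for special classes~\cite{ledoux,mps} but was recently disproved~\cite{lara}.

Here we prove the converse in two general settings. Results 1 and 2 turn the implication of Ref.~\cite{sct} into an equivalence, for continuous and for discrete predictions. Result 3 is a quantitative version, which bounds the thickness of the augmented manifold using the metric flow alone. Result 4 recovers a theory from its metric flow.

\section{Two meanings of a parameter flow}

Following Ref.~\cite{sct}, a theory assigns a distribution $p(y|\theta)$ to each point of a connected $d$-dimensional parameter space $\Theta$. A question is a deformation $p(y|\theta,z)$. Writing $\mathrm d$ for the differential in $\theta$, the metric flow is
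\begin{equation}
g(z)=\int\frac{(\mathrm dp)^2}{p}\,dy=\langle\ell^2\rangle,\qquad \ell=\mathrm d\log p .
\end{equation}
Products of one-forms are symmetrized. Such a product vanishes at a point only if one of its factors does.

Let $\beta$ be a smooth vector field on $\Theta$, with flow $\Phi_t$. Statements about $\Phi_t$ are meant for those $t\ge0$ for which it is defined. Put
\begin{equation}
D=\partial_z-\Lie .
\end{equation}
This operator obeys the product rule and commutes with $\mathrm d$. We call $\beta$ an \emph{exact RG} if $Dp=0$, that is,
\begin{equation}
p(y|\theta,z+t)=p(y|\Phi_t\theta,z).\label{eq:exact}
\end{equation}
We call it a \emph{metric RG} if the defect $\Delta=Dg$ vanishes, that is,
\begin{equation}
g(z+t)=\Phi_t^*\,g(z).\label{eq:metric}
\end{equation}
As usual for a beta function, $\beta$ does not depend on $z$. This matters: for $d=1$, a $z$-dependent field can locally match any metric flow.

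The two notions are related by
\begin{equation}
\Delta=\int\left[2\ell\,\mathrm d(Dp)-\ell^2\,Dp\right]dy .\label{eq:defect}
\end{equation}
Thus an exact RG is a metric RG, which is the result of Ref.~\cite{sct}. In the other direction, $\Delta=0$ says only that the displacement $Dp$ bends the model manifold without stretching it. At any one $z$ there are typically many such bendings. We will show that they cannot persist as $z$ varies.

\section{Washing out continuous predictions}

Let the theory predict a random vector $X\in\mathbb R^n$. We add independent Gaussian errors of variance $e^{2\lambda_iz}-w$, with rates $\lambda_i>0$ and a constant $w\in[0,1]$. This is a washout protocol in the sense of Ref.~\cite{sct}. Rescaling the data does not affect the metric, so we let $p$ be the density of
\begin{equation}
Y_i=s_iX_i+\sqrt{1-ws_i^2}\;\zeta_i,\qquad s_i=e^{-\lambda_iz},\label{eq:Y}
\end{equation}
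with $\zeta$ standard normal. For $w=1$ this is the Ornstein--Uhlenbeck form of Wilson's incomplete integration~\cite{wilson}.

We make two regularity assumptions. First, the moments of $X$ are finite, are smooth in $\theta$, and determine its law. Second, for each tangent vector $u$ there are random variables $\xi_0\in\mathbb R$ and $\xi\in\mathbb R^n$, with finite fourth moments, such that
\begin{equation}
\partial_u\E f(X)=\E\left[\xi_0f(X)+\xi\cdot\nabla f(X)\right]\label{eq:reg}
\end{equation}
for polynomial and Gaussian $f$. For a smooth density $\xi_0$ is the score, and for deterministic predictions $\xi=\partial_uX$.

We say that the theory has \emph{adjustable offsets} if $\theta=(b,\eta)$ with $b\in\mathbb R^n$, and the law of $X-b$ depends only on $\eta$. The dependence on $\eta$ is otherwise arbitrary.

\result{1}{Suppose that the theory has adjustable offsets and that the rates are linearly independent over the rationals. If $\beta$ is a metric RG for all large $z$, then it is an exact RG, once $X$ is measured from a suitable fixed origin.}

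The condition on the rates holds for almost every $\lambda$, and always for $n=1$. The freedom of origin is unavoidable, since the metric does not see it.

The proof uses the expansion at high noise. That this expansion reveals one moment or cumulant at a time is known for the entropy~\cite{guo,ledoux,mps} and the likelihood~\cite{katsevich}. We apply that idea to the defect.

\emph{Expansion of the defect.} Let $\kappa_\alpha(\theta)$ be the joint cumulants of $X$, with $w$ subtracted from each variance. Here $\alpha\neq0$ is a multi-index, $e_i$ denotes a unit multi-index, and multi-indices are ordered componentwise. As a formal series in $s$,
\begin{align}
p&=\exp\Big[\sum_{\alpha\ne0}\frac{\kappa_\alpha s^\alpha}{\alpha!}(-\partial)^\alpha\Big]\varphi\nonumber\\
&=\varphi\sum_\alpha\frac{m_\alpha s^\alpha}{\alpha!}\,\mathrm{He}_\alpha(y).\label{eq:formal}
\end{align}
Here $\varphi$ is the standard normal density, $\partial$ acts on $y$, the $\mathrm{He}_\alpha$ are monic Hermite polynomials, and the $m_\alpha$ are the moments corresponding to the $\kappa_\alpha$.

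Put $W=\log(p/\varphi)$. The coefficient of $s^\alpha$ in $W$ contains only monomials $y^\gamma$ with $\gamma\le\alpha$. Its $y^\alpha$ term is found by replacing each Hermite polynomial by its leading monomial, so it equals $\kappa_\alpha y^\alpha/\alpha!$. For $\gamma\ne0$ it follows that
\begin{equation}
\begin{aligned}
\partial^\gamma W&=s^\gamma[\kappa_\gamma+O(s)],\\
\partial^\gamma\ell&=s^\gamma[\mathrm d\kappa_\gamma+O(s)],
\end{aligned}\label{eq:lead}
\end{equation}
where $O(s)$ is a power series without constant term.

Integrating term by term gives a formal series $g=\sum_\alpha c_\alpha(\theta)s^\alpha$ with smooth coefficients. The Appendix proves that this is the asymptotic expansion of the true metric at each $\theta$. The exponents $\lambda\cdot\alpha$ are distinct, so Eq.~\eqref{eq:metric} gives $\Phi_t^*c_\alpha=e^{-t\lambda\cdot\alpha}c_\alpha$. Hence every coefficient of the formal series $\Delta=Dg$ vanishes.

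Define the residuals $v_\alpha$ by $D(s^\alpha\kappa_\alpha)=s^\alpha v_\alpha$, so that
\begin{equation}
v_\alpha=-(\lambda\cdot\alpha)\kappa_\alpha-\Lie\kappa_\alpha .\label{eq:v}
\end{equation}
By Eq.~\eqref{eq:formal}, $Dp=\sum_\gamma v_\gamma s^\gamma(-\partial)^\gamma p/\gamma!$. Insert this in Eq.~\eqref{eq:defect} and integrate by parts. We obtain $\Delta=\sum_{\gamma\ne0}T_\gamma$, where
\begin{align}
T_\gamma=\frac{s^\gamma}{\gamma!}\Big\langle&2\,\mathrm dv_\gamma\,\partial^\gamma\ell\nonumber\\
&-v_\gamma\sum_{0<\delta<\gamma}\binom\gamma\delta\,\partial^\delta\ell\;\partial^{\gamma-\delta}\ell\Big\rangle .\label{eq:T}
\end{align}
The sum is the Leibniz expansion of $\partial^\gamma(\ell^2)-2\ell\,\partial^\gamma\ell$. By Eq.~\eqref{eq:lead},
\begin{align}
T_\gamma&=\frac{s^{2\gamma}}{\gamma!}\left[2\,\mathrm dv_\gamma\,\mathrm d\kappa_\gamma-v_\gamma Q_\gamma+O(s)\right],\label{eq:Tlead}\\
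Q_\gamma&=\sum_{0<\delta<\gamma}\binom\gamma\delta\,\mathrm d\kappa_\delta\,\mathrm d\kappa_{\gamma-\delta}.\nonumber
\end{align}
We now eliminate the residuals by induction on their order. Write $B_i=\partial/\partial b_i$. Then $\mathrm d\kappa_\alpha(B_i)$ is one for $\alpha=e_i$ and zero otherwise.

\emph{First and second order.} The coefficient of $s_i^2$ in $\Delta$ is $2\,\mathrm dv_{e_i}\mathrm d\kappa_{e_i}$. Thus $v_{e_i}$ is constant, and $T_{e_i}=0$ by Eq.~\eqref{eq:T}. Shifting the origin of $X_i$ makes this constant zero.

Now let $|\alpha|\ge2$, and suppose that $v_\gamma\equiv0$ for $|\gamma|<|\alpha|$. Only $T_\alpha$ contributes to the coefficient of $s^{2\alpha}$, so
\begin{equation}
2\,\mathrm dv_\alpha\,\mathrm d\kappa_\alpha=v_\alpha Q_\alpha .\label{eq:key}
\end{equation}
If $\alpha=e_i+e_j$, evaluate this on $(B_i,B_j)$. The left side vanishes, while $Q_\alpha=2\,\mathrm d\kappa_{e_i}\mathrm d\kappa_{e_j}$ does not. Hence $v_\alpha=0$.

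\emph{Higher orders.} Let $|\alpha|\ge3$. Then $Q_\alpha(B_i,B_i)=0$. Equation~\eqref{eq:v} and the induction hypothesis give
\begin{align*}
\Lie Q_\alpha&=-(\lambda\cdot\alpha)\,Q_\alpha,\\
\Lie\,\mathrm d\kappa_\alpha&=-(\lambda\cdot\alpha)\,\mathrm d\kappa_\alpha-\mathrm dv_\alpha .
\end{align*}
Apply $\Lie$ to Eq.~\eqref{eq:key} and evaluate on $(B_i,B_i)$. The only surviving term is $-2(B_iv_\alpha)^2$, so
\begin{equation}
B_iv_\alpha=0 .\label{eq:Bv}
\end{equation}

Next we look further along the $(B_i,B_i)$ component of $\Delta$. An offset translates the data, so $\ell(B_i)=s_i(y_i-\partial_iW)$. For $\delta\ne0$, therefore,
\begin{equation*}
\partial^\delta\ell(B_i)=s_i\mathbf 1_{\delta=e_i}-s^{\delta+2e_i}[\kappa_{\delta+e_i}+O(s)].
\end{equation*}
Substitute this in Eq.~\eqref{eq:T}, for any $|\gamma|\ge3$. The term $s_i$ occurs only for $\delta=e_i$ and for $\gamma-\delta=e_i$, each with binomial coefficient $\gamma_i$. Products not involving it are divisible by $s^{\gamma+4e_i}$. Thus
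\begin{align}
T_\gamma(B_i,B_i)=\frac{2s^{2\gamma+2e_i}}{\gamma!}\big[&\gamma_i\kappa_\gamma v_\gamma\nonumber\\
&-\kappa_{\gamma+e_i}B_iv_\gamma+O(s)\big].
\end{align}
The terms with $|\gamma|<|\alpha|$ already vanish, so only $T_\alpha$ contributes to the coefficient of $s^{2\alpha+2e_i}$. Choosing $i$ with $\alpha_i>0$ and using Eq.~\eqref{eq:Bv}, we get
\begin{equation}
\kappa_\alpha v_\alpha=0 .
\end{equation}
On the open set where $v_\alpha\ne0$, the cumulant $\kappa_\alpha$ vanishes identically. Equation~\eqref{eq:v} then gives $v_\alpha=0$ there, so that set is empty. This completes the induction.

We have shown that $\kappa_\alpha(\Phi_t\theta)=e^{-t\lambda\cdot\alpha}\kappa_\alpha(\theta)$ for all $\alpha$. The prediction at $\Phi_t\theta$ therefore has the moments, and hence the law, of the vector with components
\begin{equation*}
e^{-\lambda_it}X_i+\sqrt{w(1-e^{-2\lambda_it})}\;\zeta_i .
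\end{equation*}
With Eq.~\eqref{eq:Y}, this is Eq.~\eqref{eq:exact}, and Result 1 is proved.

Some condition on the rates is needed. Take $n=2$, $\lambda_1=\lambda_2=1$ and $w=0$. Let $X$ be uniform on the vertices of an equilateral triangle with center $b$, radius $\eta$ and orientation $\omega\log\eta$, where $\omega\ne0$. Threefold symmetry and the isotropy of the noise force the metric to have the form
\begin{equation*}
g=j(s\eta)\,s^2|\mathrm db|^2+k(s\eta)\,\mathrm d\eta^2/\eta^2 .
\end{equation*}
Hence $\beta=-b\cdot\partial_b-\eta\,\partial_\eta$ is a metric RG. It is not exact, because its flow turns the triangle and the washout does not.

\section{Forgetting discrete predictions}

Now let $y$ take $N\ge2$ values, and let $p(\theta)$ be a positive probability vector, real-analytic in $\theta$. The question is encoded by an irreducible Markov generator $L$ with stationary distribution $\pi$:
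\begin{equation}
p(\theta,z)=e^{zL}p(\theta).
\end{equation}
We call $L$ \emph{nonresonant} if it is diagonalizable and each nonzero eigenvalue has the form $-\sum_{k\in S}\lambda_k$. Here $S$ is a subset of $\{1,\dots,r\}$, and $\lambda_1,\dots,\lambda_r$ are fixed complex numbers with
\begin{equation}
m\cdot\lambda\ne0\quad\text{for }m\in\mathbb Z^r,\ \ 0<\max_k|m_k|\le2N+1 .\label{eq:nonres}
\end{equation}
Repeated eigenvalues are allowed. For example, let each of $r$ discrete variables be redrawn independently from a fixed positive distribution, at rate $\lambda_k$. This is nonresonant for all rates outside finitely many hyperplanes.

With $s_k=e^{-\lambda_kz}$ we can write
\begin{equation}
p(y|\theta,z)=\pi_yF_y(\theta,s).
\end{equation}
Each $F_y$ is a polynomial in $s$, with constant term one and degree at most one in each variable. We call a nonconstant factor of some $F_y$ a \emph{spectator} if it does not depend on $\theta$. A typical source of spectators is a decoupled subsystem that no parameter affects. The metric cannot see such a subsystem.

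\result{2}{Let $L$ be nonresonant. If $\Delta=0$ on an interval of $z$, then
\begin{equation}
p(y|\theta,z)=h(y,z)\,p(y|\Phi_z\theta),\label{eq:h}
\end{equation}
with $h$ independent of $\theta$. If there are no spectators, then $h=1$ and $\beta$ is an exact RG. This is the case whenever $\pi$ is one of the models, or a limit of them.}

In other words, the Hamiltonian $-\log p$ always renormalizes exactly, up to a term free of parameters. We prove this by examining the poles of the metric. Complex zeros of the density also underlie the identification theorems for finitely supported laws in Gaussian noise, due to Koide, Badalov and Lara Benitez (see Ref.~\cite{lara}).

\emph{The factors.} Factor each $F_y$ into irreducible polynomials over $\mathbb C$, normalized to have constant term one. Degrees add, so these factors involve disjoint sets of variables. In particular, none is repeated. Each equals a restriction $F_y^A$, obtained by setting the variables outside some set $A$ to zero.

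Consider the finitely many equations
\begin{equation*}
F_y^{A\cup A'}=F_y^AF_y^{A'},\qquad F_y^A=F_{y'}^{A'},\qquad \mathrm dF_y^A=0 .
\end{equation*}
By analyticity, each holds either for all $\theta$ or only on a closed nowhere dense set. Remove the latter sets. On the remaining dense open set the pattern of factorization is fixed. Any two factors are either identical or everywhere different, and each factor $f$ is either a spectator or has $\mathrm df\ne0$.

\emph{The poles.} Fix such a $\theta$, a factor $f$ that is not a spectator, and a direction $u$ with $\partial_uf\ne0$. Equation~\eqref{eq:defect} reads
\begin{equation}
\Delta(u,u)=\sum_y\pi_y\Big[\frac{2\,\partial_uF_y\,\partial_uDF_y}{F_y}-\frac{(\partial_uF_y)^2DF_y}{F_y^2}\Big].\label{eq:rational}
\end{equation}
After multiplication by $\prod_yF_y^2$, this is a polynomial of degree at most $2N+1$ in each $s_k$. By Eq.~\eqref{eq:nonres}, its monomials are distinct exponentials in $z$, which are linearly independent on any interval. So Eq.~\eqref{eq:rational} vanishes identically in $s$.

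Whenever $f$ divides $F_y$, write $F_y=fR_y$. Modulo $f$, we have $\partial_uF_y\equiv R_y\partial_uf$ and $DF_y\equiv R_yDf$. The double pole of Eq.~\eqref{eq:rational} along $f=0$ is therefore absent only if $f$ divides
\begin{equation}
C_f\,(\partial_uf)^2\,Df,\qquad C_f=\sum_{y:\,f\mid F_y}\pi_yR_y .
\end{equation}
Contributions from different outcomes cannot cancel, because $C_f$ has a positive constant term. Moreover, $C_f$ contains none of the variables of $f$. So $f$ does not divide it.

The polynomials $\partial_uf$ and $Df$ have no constant term, and their degree in each variable is at most that of $f$. The only multiple of $f$ with these properties is zero. Since $f$ is prime and $\partial_uf\ne0$, we conclude that $Df=0$. By continuity, this holds on all of $\Theta$.

Every factor other than a spectator is thus transported by $\Phi_z$. This gives Eq.~\eqref{eq:h} with $h=K_y(s)/K_y(1,\dots,1)$, where $K_y$ is the product of the spectators in $F_y$. Finally, if $p(\theta)$ approaches $\pi$, every $F_y^A$ approaches one. It then cannot be both nonconstant in $s$ and independent of $\theta$. This proves Result 2.

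\emph{Ising models.} Result 2 lets us rule out a metric RG without computing any metric. Consider the zero-field Ising model on a connected graph with at least two vertices, with all bonds $J_{ij}\in\mathbb R$ as parameters. Redraw spin $j$ uniformly at rate $\lambda_j$, with nonresonant rates. Then a metric RG exists \emph{if and only if the graph is a single bond or a triangle}.

Indeed, $J=0$ gives $\pi$, so a metric RG must be exact. An exact RG exists precisely when
\begin{equation*}
\frac{Lp}{p}=\sum_j\frac{\lambda_j}2\left(e^{-2y_jH_j}-1\right),\qquad H_j=\sum_kJ_{jk}y_k,
\end{equation*}
lies in the span of the constant and the bond variables. At second order in $J$, the product $y_iy_k$ appears with coefficient $2\sum_j\lambda_jJ_{ij}J_{jk}$. Any two spins with a common neighbor must therefore be bonded, and the graph is complete. At third order, a spin $j$ with neighbors $a,b,c$ produces the term $-4\lambda_jJ_{ja}J_{jb}J_{jc}\,y_jy_ay_by_c$, which nothing cancels. So there are at most three spins. For a bond or a triangle, the constant and the bond variables span all even functions, and the condition holds.

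\emph{A resonant counterexample.} Result 2 can fail when one relaxation rate is twice another. Take six outcomes $0,\dots,5$, and put $\phi_j=2\pi j/5$. Let the jump rate between $0$ and any $j\ge1$ be $\frac13$. Between distinct $j,k\ge1$, let it be $\frac13+\frac25\cos(\phi_j-\phi_k)$, which is positive. Then
\begin{equation*}
L=-2(1-\Pi)+P .
\end{equation*}
Here $\Pi$ projects on constant vectors, and $P$ projects on the span of $\cos\phi_j$ and $\sin\phi_j$, extended by zero at the outcome $0$. The relaxation rates are 1 and 2. For $0<\rho<\frac12$, let
\begin{equation}
p_j=\tfrac16\left[1+\rho\cos(\phi_j-\psi)\right]^2,\qquad p_0=\tfrac16\left(1-\tfrac52\rho^2\right).
\end{equation}
The term linear in $\rho$ lies in the range of $P$. The quadratic term is annihilated by both $P$ and $\Pi$. Thus $e^{zL}$ multiplies $\rho$ by $e^{-z}$ and fixes $\psi$. The metric of this family is
\begin{equation}
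\tfrac53\left(\mathrm d\rho^2+\rho^2\mathrm d\psi^2\right)+\frac{25\rho^2\,\mathrm d\rho^2}{6-15\rho^2}.\label{eq:disc}
\end{equation}

Take as the theory the spiral $\rho=\theta$, $\psi=\omega\log\theta$, with $\omega\ne0$. It approaches $\pi$ as $\theta\to0$. After coarse-graining, $\rho=e^{-z}\theta$, and still $\mathrm d\psi=\omega\,\mathrm d\rho/\rho$. By Eq.~\eqref{eq:disc}, $\beta=-\theta\,\partial_\theta$ is a metric RG. However, $(\theta,z)\mapsto(\rho,\psi)$ is a local diffeomorphism. The coarse-grained models leave the spiral, and no exact RG exists.

\section{The thickness of the augmented manifold}

Treating $z$ as one more parameter gives the augmented manifold of Ref.~\cite{sct}, with Fisher metric $G$. We measure its thickness per unit $z$, at $z=0$, by
\begin{equation}
\tau=\min_{a}\big\|Lp-a^\mu\partial_\mu p\big\|_p,\qquad\|v\|_p^2=\sum_y\frac{v_y^2}{p_y}.
\end{equation}
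For nondegenerate $g$, this is $(\det G/\det g)^{1/2}$. The same quantity is the projection residual in nonlinear filtering~\cite{brigo}.

For a trial field $\beta$, let $V=Lp-\beta^\mu\partial_\mu p$. Then $\tau\le\|V\|_p$. Since $e^{zL}$ contracts the $\ell^1$ norm, Duhamel's formula gives the standard estimate
\begin{equation}
\big\|e^{zL}p(\theta)-p(\Phi_z\theta)\big\|_1\le\int_0^z\|V(\Phi_t\theta)\|_p\,dt .\label{eq:duhamel}
\end{equation}
Both $\tau$ and $V$ refer to the way the manifold sits among all distributions. We now bound them by the intrinsic metric flow, with no condition on the spectrum. Fix a compact interval of nonnegative $z$, of positive length, and let $\epsilon(\theta,u)$ be the maximum of $|\Delta(u,u)|$ on it.

\result{3}{For every irreducible $L$, there is a nonzero polynomial $\Omega(p,q)$, on pairs of a positive probability vector $p$ and a zero-sum vector $q$, with the following property. For each compact set $\mathcal K$ of pairs on which $\Omega\ne0$, there is a constant $C$ such that
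\begin{equation}
C^{-1}\epsilon\le\|V\|_p+\|\partial_uV\|_p\le C\epsilon\label{eq:stable}
\end{equation}
for every theory, every $\beta$, and every $(\theta,u)$ with $(p,\partial_up)\in\mathcal K$. In particular, $\tau\le C\epsilon$.}

With Eq.~\eqref{eq:duhamel}, this gives a precise meaning to approximate renormalizability. A parameter flow that nearly reproduces the metric flow nearly reproduces the predictions, for as long as these pairs remain in $\mathcal K$.

It also extends the converse to resonant questions, such as redrawing all spins at the same rate. If $\Omega(p,\partial_up)\ne0$ at a single point of an analytic theory, the same holds on a dense set of $\theta$, and every metric RG is exact. The hypothesis is compatible with an RG: any pair $(p,q)$ occurs in the exactly renormalizable theory $e^{\theta^1L}(p+\theta^2q)$, with $\theta$ near zero.

To prove Result 3, write $x_y(z)=(e^{zL}x)_y$ for any vector $x$. For zero-sum vectors $v,v'$, define
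\begin{equation}
\mathcal B_{p,q}(v,v')=\sum_y\Big[\frac{2q_y(z)v'_y(z)}{p_y(z)}-\frac{q_y(z)^2v_y(z)}{p_y(z)^2}\Big].\label{eq:B}
\end{equation}
By Eq.~\eqref{eq:defect}, $\Delta(u,u)=\mathcal B_{p,\partial_up}(V,\partial_uV)$. We first find one pair $(p,q)$ for which this linear map is injective.

\emph{Choice of a pair.} For zero-sum $x$, the function $x_y(z)$ is a sum of exponentials $e^{\mu z}$ with $\mathrm{Re}\,\mu<0$ and polynomial coefficients. Let $\Sigma_y$ be the set of exponents that occur for some such $x$. It is not empty. By avoiding finitely many proper subspaces, choose a zero-sum $a$ such that every exponent in $\Sigma_y$ occurs in $a_y(z)$, for each $y$, and the ratios $a_y/\pi_y$ are distinct. Choose $q$ with no zero entry.

The entire functions
\begin{equation*}
\partial_za_y(z),\qquad q_y(z),\qquad \frac{a_y(z)}{\pi_y}-\frac{a_{y'}(z)}{\pi_{y'}}\quad(y\ne y')
\end{equation*}
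are not identically zero, so together they have countably many zeros. Put $p=\pi+ta$. For all but countably many small $t>0$, no $p_y(z)$ vanishes at any of those zeros. For such $t$, every complex zero of $p_y(z)$ is simple, and is not a zero of $q_y(z)$ or of any other $p_{y'}(z)$.

\emph{Injectivity.} Suppose that Eq.~\eqref{eq:B} vanishes on the interval, and hence as a meromorphic function. Its double poles must be absent, so $v_y(z)$ vanishes at every zero of $p_y(z)$. The quotient $E=v_y/p_y$ is then entire. As an entire quotient of functions of order at most one, it has order at most one~\cite{levin}.

Along every ray from the origin, except in finitely many directions, one exponential in $p_y(z)$ dominates the others. Every exponent of $v_y(z)$ occurs in $p_y(z)$, so $E$ grows at most polynomially on such a ray. Choose finitely many of these rays that cut the plane into sectors of opening less than a half-turn. The Phragm\'en--Lindel\"of principle~\cite{levin} extends the polynomial bound to each sector, so $E$ is a polynomial. It tends to zero as $z\to+\infty$, and therefore $E=0$.

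Thus $v=0$. The simple poles now force $v'_y(z)$ to vanish at every zero of $p_y(z)$, and the same argument gives $v'=0$.

\emph{Other pairs.} The Taylor coefficients of Eq.~\eqref{eq:B} at $z=0$ are linear forms in $(v,v')$. They are rational in $(p,q)$, with powers of the $p_y$ as denominators. At the pair just constructed, some $2(N-1)$ of them are independent. Let $\Omega$ be their determinant, with denominators cleared. Wherever $\Omega\ne0$, the map $\mathcal B_{p,q}$ is injective. The maximum of $|\mathcal B_{p,q}(v,v')|$ over the interval is then continuous and positive on the compact set where $(p,q)\in\mathcal K$ and $\|v\|_p+\|v'\|_p=1$. Its extreme values give Eq.~\eqref{eq:stable}.

\section{Reading a theory from its metric flow}

So far we have compared a theory with its own reparametrizations. For a typical question, the metric flow also separates unrelated theories. The flow of one metric component at one model is the curve
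\begin{equation}
I_{p,q}(z)=\sum_y\frac{q_y(z)^2}{p_y(z)},\qquad q=\partial_up .
\end{equation}

\result{4}{For Lebesgue-almost every generator $L$, the following holds for all positive $p\ne\pi$ and all zero-sum $q\ne0$. The curve $I_{p,q}$, on any interval of $z$, determines $p$, and determines $q$ up to sign.}

For such $L$, two theories with the same nondegenerate metric flow are identical. The result also covers discrete RG steps. If a smooth map $R$ satisfies $g(z+t)=R^*g(z)$ for one $t>0$ and an interval of $z$, and $g$ is nondegenerate, then $e^{tL}p(\theta)=p(R\theta)$. In both statements, models equal to $\pi$ are handled by continuity.

For the proof, write the nonzero eigenvalues of $L$ as $-\lambda_k$, and the corresponding right eigenvectors as $\pi_y\chi_k(y)$. We require that the $\lambda_k$ obey Eq.~\eqref{eq:nonres}. We also require that, for each $k$, the $N$ numbers $|\chi_k(y)|$ be nonzero and distinct.

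These requirements fail only on a null set. Away from the zeros of its discriminant, $L$ has simple spectrum. There the eigenvalues, the zero-sum eigendirections and $\pi$ are local analytic coordinates for $L$, constrained only by complex conjugation. Each of the finitely many excluded equalities is a nontrivial real-analytic equation in these coordinates.

Expand $p=\pi(1+\sum_ka_k\chi_k)$ and $q=\pi\sum_kc_k\chi_k$. Then $I_{p,q}=\sum_y\pi_yU_y^2/F_y$, with
\begin{equation*}
F_y=1+\sum_ka_k\chi_k(y)s_k,\qquad U_y=\sum_kc_k\chi_k(y)s_k .
\end{equation*}
Suppose that $(\tilde p,\tilde q)$ gives the same curve. As after Eq.~\eqref{eq:rational}, the two curves agree as rational functions of $s$.

Since $a\ne0$, the $F_y$ are distinct irreducible polynomials. Since $U_y$ is nonzero and has no constant term, $F_y$ does not divide it. So the poles are exactly the $N$ hyperplanes $F_y=0$. Their presence forces $\tilde a\ne0$ and $\tilde c\ne0$, and the sets $\{F_y\}$ and $\{\tilde F_y\}$ must coincide.

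Compare the coefficients of $s_k$ in these two sets. In both, the largest modulus is attained at the outcome that maximizes $|\chi_k(y)|$. Hence $a_k=\tilde a_k$, and $p=\tilde p$.

Comparing residues, $F_y$ divides $U_y^2-\tilde U_y^2$. It therefore divides one of $U_y\mp\tilde U_y$, which must be zero. No $\chi_k(y)$ vanishes, so $c=\pm\tilde c$. This proves Result 4.

\section{Summary}

An RG flow was known to determine a metric flow. We have shown that, for nonresonant questions, a parameter flow that generates the metric flow is an exact RG, apart from a choice of origin or a parameter-free factor. For discrete predictions, a counterexample needs both a resonant question and an algebraically special theory, and our six-state example has both. Away from the special set, the metric defect controls the thickness of the augmented manifold and the error in the predictions.

The results have limits. They concern finitely many predictions and noisy coarse-graining, so they do not address critical fixed points of infinite systems. The constant in Result 3 is not explicit and may grow rapidly with system size. We also do not know whether Result 1 survives without adjustable offsets. Within these limits, whether a theory is renormalizable can be decided from the distinguishability of its models alone.

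\appendix*
\section{The expansion at high noise}

Fix $\theta$ and $u$. We show that the formal series obtained from Eq.~\eqref{eq:formal} is the asymptotic expansion of $g(u,u)$ as $\sigma=|s|\to0$. Fix an integer $K\ge1$, and put $R^2=4K\log(1/\sigma)$.

Let $k_s(y,x)$ be the Gaussian density of $Y$ given $X=x$. By Eq.~\eqref{eq:reg},
\begin{equation*}
p=\E\,k_s(y,X),\qquad\partial_up=\E\,(\xi_0+\xi\cdot\nabla_x)k_s(y,X).
\end{equation*}
Consequently $\partial_u\log p(Y)=\E[\Xi\,|\,Y]$, where
\begin{equation*}
\Xi=\xi_0+\sum_i\frac{s_i\xi_i\zeta_i}{\sqrt{1-ws_i^2}}
\end{equation*}
has a fourth moment that is bounded for $\sigma\le\frac12$. Also,
\begin{equation*}
\Pr(|Y|>R)\le\Pr(|\zeta|>R-1)+\Pr(\sigma|X|>1),
\end{equation*}
which is $O(\sigma^K)$. By the Jensen and Cauchy--Schwarz inequalities, the region $|y|>R$ contributes $O(\sigma^{K/2})$ to $g(u,u)$.

The $s$-derivatives of order $m$ of $k_s$ and $\nabla_xk_s$ are bounded by $C_m(1+|x|)^m$, uniformly in $y$ and in $\sigma\le\frac12$. Therefore $p$ and $\partial_up$ differ from their Taylor polynomials of degree $3K-1$ by $O(\sigma^{3K})$, uniformly in $y$. These polynomials are the truncations of Eq.~\eqref{eq:formal} and of its $u$-derivative.

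On $|y|\le R$ we have $1/\varphi=O(\sigma^{-2K})$. After division by $\varphi$, the remainders are $O(\sigma^K)$ and the terms of degree $j$ are $O((\sigma R)^j)$. In particular, $p/\varphi\to1$ uniformly on this ball. Hence $(\partial_up)^2/(p\varphi)$ agrees there with its formal series through degree $K-1$, up to $O((\sigma R)^K)$.

Finally, integrate against $\varphi$. Extending the integrals of the polynomial coefficients from the ball to $\mathbb R^n$ costs $O(\sigma^K)$. The total error is $O(\sigma^{K/2})$, and $K$ is arbitrary.

\begin{thebibliography}{99}
\bibitem{wilson} K. G. Wilson and J. Kogut, Phys. Rep. \textbf{12}, 75 (1974).
\bibitem{machta} B. B. Machta, R. Chachra, M. K. Transtrum, and J. P. Sethna, Science \textbf{342}, 604 (2013).
\bibitem{beny} C. B\'eny and T. J. Osborne, Phys. Rev. A \textbf{92}, 022330 (2015).
\bibitem{quinn} K. N. Quinn \emph{et al.}, \emph{Information geometry for multiparameter models: New perspectives on the origin of simplicity}, arXiv:2111.07176.
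\bibitem{dolan} B. P. Dolan, Int. J. Mod. Phys. A \textbf{9}, 1261 (1994).
\bibitem{raju} A. Raju, B. B. Machta, and J. P. Sethna, Phys. Rev. E \textbf{98}, 052112 (2018).
\bibitem{sct} C. Strandkvist, P. Chvykov, and M. Tikhonov, \emph{Beyond RG: from parameter flow to metric flow}, arXiv:2011.12420.
\bibitem{cotler} J. Cotler and S. Rezchikov, Phys. Rev. D \textbf{108}, 025003 (2023).
\bibitem{bok} J. M. Bok and K.-S. Kim, \emph{Functional renormalization group as a Ricci flow}, arXiv:2605.17215.
\bibitem{erdmenger} J. Erdmenger, K. T. Grosvenor, and R. Jefferson, SciPost Phys. \textbf{8}, 073 (2020).
\bibitem{guo} D. Guo, Y. Wu, S. Shamai, and S. Verd\'u, IEEE Trans. Inf. Theory \textbf{57}, 2371 (2011).
\bibitem{ledoux} M. Ledoux, IEEE Trans. Inf. Theory \textbf{62}, 3401 (2016).
\bibitem{mps} P. Mansanarez, G. Poly, and Y. Swan, \emph{Derivatives of entropy and the MMSE conjecture}, arXiv:2311.04831.
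\bibitem{lara} J. A. Lara Benitez, \emph{A counterexample to the MMSE conjecture}, arXiv:2612.27963; Sec.~1.5 describes the work of Koide and of Badalov.
\bibitem{katsevich} A. Katsevich and A. Bandeira, \emph{Likelihood maximization and moment matching in low SNR Gaussian mixture models}, arXiv:2006.15202.
\bibitem{brigo} D. Brigo, B. Hanzon, and F. LeGland, IEEE Trans. Autom. Control \textbf{43}, 247 (1998).
\bibitem{levin} B. Ya. Levin, \emph{Lectures on Entire Functions} (American Mathematical Society, Providence, 1996).
\end{thebibliography}

\end{document}
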